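\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Algebraic independence of generating series of odd zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J72; Secondary 11J82, 11J91, 11M06}
\maketitle

\section{Introduction}

The even zeta values satisfy Euler's recurrence
$(k+\frac12)\zeta(2k)=\sum_{0<i<k}\zeta(2i)\zeta(2k-2i)$, $k\ge2$.
The odd ones are expected to satisfy no algebraic relation at all.
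Ap\'ery~\cite{A} proved that $\zeta(3)$ is irrational, and Fauzan~\cite{Fa}
has recently done the same for $\zeta(5)$; see also \cite{D,L}.
Rivoal and Ball~\cite{R,BR} showed that the odd zeta values span an
infinite-dimensional space over~$\Q$, and Zudilin~\cite{Z} found an
irrational number among $\zeta(b+2),\zeta(b+4),\dots,\zeta(8b-1)$ for every
odd~$b$. Fischler~\cite{Fi} proved that the odd values up to $\zeta(s)$ span a
space of dimension $\gg\sqrt{s/\log s}$. After \cite{FSZ,LY,FLSZ}, the
number of irrational ones among them is known to be
$\gg\sqrt{s\log\log s/\log s}$.

These counts leave open whether the odd values obey a recurrence up to
rational terms. For example, they allow the numbers
\begin{equation}\label{ex}
\zeta(2k+1)+\zeta(4k+3),\qquad\text{or the numbers}\qquad
\sum_{\substack{i+j=k\\ i,j\ge1}}\zeta(2i+1)\zeta(4j+1),
\end{equation}
to be rational for every~$k$. Functional results, such as H\"older's
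theorem~\cite{H} that the gamma-function satisfies no algebraic
differential equation, do not apply, because nothing is known about the
hypothetical rational numbers. In this note we exclude all relations of
this kind, linear or not, and we do so in a quantitative form.

We do not prove the irrationality of any new individual zeta value, nor do
we improve the above counts for the full sequence. We also mention that the
preprint~\cite{J} quotes from another source the algebraic independence of
all odd zeta values. We have not seen a proof of that statement and make no
use of it. If correct, it would supersede Theorems~1, 3 and~4 below, but it
would not give the Diophantine estimate of Theorem~2.

\section{Main results}

Put
\[
Z(z)=\sum_{k=1}^\infty\zeta(2k+1)z^{2k}.
\]
Fix a number field $K_0\subset\C$ and nonzero formal power series
\[
\varphi_1,\dots,\varphi_m\in zK_0[[z]],\qquad
\varphi_i\ne\pm\varphi_j\quad\text{for }i\ne j.
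\]
They need not converge. The last condition is necessary for what follows,
since $Z$ is even.

\begin{theorem}
The series $Z^{(p)}(\varphi_j(z))$, where $1\le j\le m$ and $p\ge0$, are
algebraically independent over the subfield of $\C((z))$ generated by $\C$
and~$\Q((z))$.
\end{theorem}

This is a statement in the style of Ax's theorem~\cite{Ax}, over a field
that contains \emph{every} series with rational coefficients. In
particular, $Z$ satisfies no algebraic differential equation and no
algebraic Mahler equation over~$\Q((z))$.

Let $X=(X_{j,p})$ be indeterminates. For a polynomial $P(z,X)$ in~$X$,
denote by $P(\bZ)$ the series obtained by substituting
$X_{j,p}=Z^{(p)}(\varphi_j(z))$. If $P\in K_0[[z]][X]$ involves at least one
of the $X_{j,p}$, then Theorem~1 shows that \emph{the Taylor coefficients of
$P(\bZ)$ span an infinite-dimensional space over~$\Q$}. For $P(\bZ)=Z(z)$
this is the qualitative Ball--Rivoal theorem. The series
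$\frac12Z(z^2)\bigl(Z(z)+Z(\sqrt{-1}\,z)\bigr)$ gives the second sequence
in~\eqref{ex}.

Theorem~1 will be deduced from a measure of independence. Give $X_{j,p}$ the
\emph{weight} $p+1$ and give $z$ the weight~$0$. The weight of a polynomial
is the largest weight of its monomials. The \emph{height} of a polynomial
over the ring of integers $\cO_K$ is the largest absolute value of a
conjugate of one of its coefficients.

\begin{theorem}
For each integer $\delta\ge1$ there is $c>0$, and for each pair
$\delta,\varkappa\ge1$ there is $C>0$, with the following property. Let
$K_0\subset K\subset\C$ with $[K:\Q]=\varkappa$. Let $P\in\cO_K[z,X]$ have
weight at most $\delta$ and height at most $H$, where $H\ge2$, and suppose
that $P(0,X)\ne0$. Then the coefficients of $P(\bZ)=\sum_k u_kz^k$ satisfy
\[
\max_{k<(2\varkappa)^c}|u_k|\ge H^{-C}.
\]
\end{theorem}

No bound on the degree of $P$ in $z$ is required. For instance, suppose that
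$P(0,X)$ is not constant, and apply the theorem to $qP-\sum p_kz^k$. We see
that a fixed finite set of the coefficients $u_k$ admits no simultaneous
rational approximations $p_k/q$ better than a fixed power of~$1/q$.

For linear expressions we also obtain a power lower bound for the dimension.

\begin{theorem}
Suppose that the $\varphi_j$ are polynomials, and let $P$ be a nonzero linear
form in $X$ with coefficients in $K_0[z]$. There is $\gamma>0$ such that, for
all large~$S$, the first $S$ Taylor coefficients of $P(\bZ)$ span a space of
dimension at least $S^\gamma$ over~$\Q$.
\end{theorem}

By an \emph{exponential polynomial} we mean a finite sum of terms
$p(k)\alpha^k$, where $\alpha\ne0$ and the coefficients of the polynomial $p$
are algebraic.

\begin{theorem}
Let $(a_1,b_1),\dots,(a_r,b_r)$ be distinct pairs of positive integers with
$a_i$ even and $b_i$ odd, and let $e_1,\dots,e_r$ be nonzero exponential
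polynomials. There is $\gamma>0$ such that, for all large~$S$, the numbers
\[
e_1(k)\zeta(a_1k+b_1)+\dots+e_r(k)\zeta(a_rk+b_r),\qquad 1\le k\le S,
\]
span a space of dimension at least $S^\gamma$ over~$\Q$.
\end{theorem}

The proofs start from the fact that a partial sum of the series defining $Z$
has rational Taylor coefficients and differs from $Z$ by a tail, which is an
analytic function of the cut-off. We use one cut-off for each element of a
basis of the group generated by the~$\varphi_j$. Monomials in the partial
sums then give many independent integral vectors. A relation among the series
$Z^{(p)}(\varphi_j)$ would force these vectors to lie very close to a subspace
of much smaller dimension.

The determinant argument belongs to the tradition of Laurent's interpolation
determinants~\cite{La} and of the holonomy bounds of Calegari, Dimitrov and
Tang~\cite{CDT}. Determinants of a different, Hankel, type are used for zeta
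values in \cite{Fa,L,FLSZ,D}. The saving in Lemma~1, where $s$ derivatives
cost only a factor $\log s$ in the exponent, is of the kind exploited by
Fischler~\cite{Fi}. The zero estimate combines the translation argument of
Masser and W\"ustholz~\cite{MW}, a difference version of Shidlovskii's
elimination, and the Nullstellensatz of Ein and Lazarsfeld~\cite{EL}.

We construct the vectors in Section~3, prove their independence in
Section~4, and estimate the determinant in Section~5. Theorems~1--4 are
proved in Section~6.

\section{Analytic construction}

Let $\theta=(\theta_1,\dots,\theta_a)$ be a $\Z$-basis of the additive group
generated by $\varphi_1,\dots,\varphi_m$. Then
\[
\varphi_j=\lambda_j\cdot\theta,\qquad \lambda_j\in\Z^a\setminus\{0\},\qquad
\lambda_i\ne\pm\lambda_j\quad(i\ne j).
\]
Put $\Lambda=\max_j\|\lambda_j\|_1$. The constants $c_0,c_1,\dots$ are positive
integers that depend only on the $\varphi_j$ and on this basis.

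We use integer parameters $E\ge1$, $s\ge2$, and from Section~4 on also
$\mu\ge1$. The main parameter is an integer~$n$. ``Large $n$'' means
$n\ge n_0$, where $n_0$ depends only on $E,s,\mu$ and the data just fixed.
Series modulo $z^s$ are identified with vectors in $\C^s$, and all norms are
Euclidean. Put
\[
B(r)=\{0,1,\dots,r\}^a,\qquad R=(a+2)n,\qquad A=3\Lambda R.
\]

We have
$Z(z)=\frac12\sum_{\nu\ge1}\bigl(\frac1{\nu-z}+\frac1{\nu+z}-\frac2\nu\bigr)$.
Consider the meromorphic function
\[
f(y)=\frac12\sum_{\nu>A}\Bigl(\frac1{\nu-y}+\frac1{\nu+y}-\frac2\nu\Bigr)
-\sum_{\nu=1}^A\frac1\nu .
\]
Shifting the index of summation gives, for integers $l$ with $|l|\le A$,
\begin{equation}\label{tail}
Z(z)-f(l+z)=h_l(z),\qquad\text{where}\quad
h_l(z)=\frac12\sum_{|i|\le A,\ i\ne l}\frac{\sgn(l-i)}{l+z-i}\in\Q[[z]].
\end{equation}
Let $t=(t_1,\dots,t_a)$. For $F\in\C[z,t,X]$ and $l\in B(R)$, denote by
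$F[l]\in\C[[z]]$ the result of the substitution
\begin{equation}\label{subst}
t=l+\theta(z),\qquad
X_{j,p}=h^{(p)}_{\lambda_j\cdot l}(\varphi_j(z))
=Z^{(p)}(\varphi_j(z))-f^{(p)}(\lambda_j\cdot t).
\end{equation}
For $k\in B(En-1)$ put
\[
T_k(t)=\prod_{j=1}^m\omega(\lambda_j\cdot t)^E\cdot\prod_{i=1}^a\binom{t_i}{k_i},
\qquad\text{where}\quad
\omega(y)=\frac1{(2A+1)!}\prod_{|i|\le A}(y-i).
\]
These $(En)^a$ polynomials are linearly independent and have degree at most
$c_2En$. To $U\in\C[z,X]$ we attach the vectors
\[
x(U,k)=\bigl((T_kU)[l]\bmod z^s\bigr)_{l\in B(R)}\in\C^{s(R+1)^a}.
\]
They depend only on $U$ modulo~$z^s$.

\begin{lemma}
For large $n$ there is a positive integer $q\le s^{c_3En}$ with the following
property. Let $K\supset K_0$ be a number field, and let $U\in\cO_K[z,X]$ have
weight at most $E$ and height at most~$2^n$. Then the coordinates of
$q\,x(U,k)$ lie in $\cO_K$, and all their conjugates have absolute value at
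most $s^{c_3En}$.
\end{lemma}

\begin{proof}
By a \emph{block of length} $N$ we mean a polynomial
$(y+i+1)\cdots(y+i+N)/N!$ with $i\in\Z$, possibly with one linear factor
omitted. A Taylor coefficient of order less than $s$ of a block at an integer
is $1/N!$ times a sum of products of $N$ consecutive integers, each product
having at most $s$ factors omitted. For a prime $\ell$, at least
$\lfloor N/\ell^\nu\rfloor$ of these integers are divisible by $\ell^\nu$.
Hence the $\ell$-adic order of the coefficient is at least
\[
-\sum_{\nu\ge1}\min\{s,\lfloor N/\ell^\nu\rfloor\}=-\ord_\ell\Pi_N,
\qquad\text{where}\quad \Pi_N=\prod_{i=1}^sD_{\lfloor N/i\rfloor}
\]
and $D_N$ is the least common multiple of $1,\dots,N$. Chebyshev's bound
$\log D_N\le2N$ gives $\log\Pi_N\le2N(1+\log s)$.

Let $M$ be a monomial in $X$ of weight at most~$E$. By~\eqref{tail}, the
product $2\omega(y)^{p+1}h_l^{(p)}(y-l)$ is $p!$ times a signed sum of $2A$
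products of $p+1$ blocks. Therefore $(T_kM)[l]=G(l+\theta(z))$, where
$2^EG(t)$ is an integral combination of products of $mE$ blocks of length
$2A+1$ in the forms $\lambda_j\cdot t$ and $a$ blocks of length less than $En$
in the~$t_i$. The absolute values of the coefficients of this combination add
up to at most $(2A)^EE!$. It follows that
$2^E\Pi_{2A+1}^{mE}\Pi_{En}^a$ is a common denominator for the Taylor
coefficients of $G$ at $l$ of total order less than~$s$.

On the polydisc $|t_i|\le2R$ we have $|\lambda_j\cdot t|\le2A/3$. There the
blocks of the first and of the second kind are bounded, respectively, by
\begin{equation}\label{blocks}
\frac{(2A)^{2A+1}}{(2A+1)!}\le3^{2A+1}\qquad\text{and}\qquad
\binom{2R+k_i}{k_i}\le2^{2R+En}.
\end{equation}
Cauchy's inequality now bounds the Taylor coefficients of $G$ at $l$ by
$\exp(O(En))$ for large~$n$, with an implied constant independent of $E$
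and~$s$. These coefficients are rational. Substituting $t-l=\theta(z)$ modulo
$z^s$ multiplies the common denominator and the bound for the conjugates by
constants independent of~$n$. Passing from monomials to $U$ multiplies the
latter bound by $2^n$ times another such constant.
\end{proof}

Below, $\partial^\beta$ denotes a partial derivative in the variables $X$, of
any order including zero.

\begin{lemma}
Let $n$ be large, let $L\ge1$ be an integer, and let $\cB\subset\C^s$ be a
subspace of dimension~$b$. There is a subspace $\cE\subset\C^{s(R+1)^a}$ of
dimension at most $b(Ln)^a$ with the following property. Suppose that
$W\in\C[z,X]$ has weight at most $E$ and coefficients bounded by~$4^n$, and that
every series $(\partial^\beta W)(\bZ)\bmod z^s$ is within distance $2^{-Ln}$
of~$\cB$. Then every vector $x(W,k)$ is within distance
$\exp(c_4En)(3/4)^{Ln}$ of~$\cE$.
\end{lemma}

\begin{proof}
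Let $\cE$ be spanned by the vectors
$\bigl(w(z)Q(l+\theta(z))\bmod z^s\bigr)_l$, where $w\in\cB$ and $Q$ has degree
less than $Ln$ in each variable. By~\eqref{subst} and Taylor's formula,
\[
(T_kW)[l]=\sum_\beta(\partial^\beta W)(\bZ)\,G_\beta(l+\theta(z)),
\qquad
G_\beta(t)=T_k(t)\prod_{j,p}
\frac{\bigl(-f^{(p)}(\lambda_j\cdot t)\bigr)^{\beta_{j,p}}}{\beta_{j,p}!}.
\]
The number of terms is bounded independently of~$n$. The function $f$ is
holomorphic and $O(\log A)$ for $|y|\le5A/6$. Together with~\eqref{blocks},
this shows that $G_\beta$ is holomorphic on the polydisc $|t_i|\le2R$ and is
bounded there by a number $M=\exp(O(En))$.

Let $Q_\beta$ be the part of the Taylor series of $G_\beta$ at $0$ of degree
less than $Ln$ in each variable. For $|t_i|\le3R/2$ we have
\[
|Q_\beta|\le4^aM,\qquad |G_\beta-Q_\beta|\le a4^aM(3/4)^{Ln}.
\]
The same bounds hold for the Taylor coefficients at any $l\in B(R)$, by
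Cauchy's inequality on the unit polydisc about~$l$. Replace $G_\beta$ by
$Q_\beta$, and replace $(\partial^\beta W)(\bZ)$ by the nearest element
of~$\cB$. This gives a vector of $\cE$ at the required distance, since the
norms of the $(\partial^\beta W)(\bZ)\bmod z^s$ are at most $4^n$ times a
constant independent of~$n$.
\end{proof}

\section{Zero estimates}

We use the following case of the main theorem of~\cite{EL}, namely its parts
(i) and~(ii) for the line bundle $\cO(d)$ on complex projective space.

\smallskip
\emph{Let $\mathcal J$ be the ideal sheaf on $\mathbb P^a$ generated by some
nonzero forms of degree~$d$. There are irreducible subvarieties $Y_i$ of its
zero set and positive integers $r_i$ such that
\begin{equation}\label{EL}
\sum_ir_i\,d^{\dim Y_i}\deg Y_i\le d^a,
\end{equation}
and such that a germ of a regular function belongs to $\mathcal J$ whenever it
vanishes to order at least $ar_i$ along each~$Y_i$.}
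\smallskip

In particular, every component of the zero set occurs among the~$Y_i$. So at
most $d^{a-b}$ components have dimension~$b$.

Put $\varrho=\max\{\ord_z(\lambda\cdot\theta):\lambda\in\Z^a,\ \lambda\ne0\}$.
This is finite, because the $\theta_i$ are independent over $\Q$ and series of
distinct orders are independent.

\begin{lemma}
Let $D\ge1$ and $n>D^a$ be integers, and let $\Delta\in\C[t]$ be a nonzero
polynomial of degree at most $Dn$. If $\ord_z\Delta(l+\theta(z))\ge g$ for all
$l\in B((a+1)n)$, then $g\le a\varrho D^a$.
\end{lemma}

\begin{proof}
Call an irreducible subvariety of $\C^a$ \emph{special} if it lies in a
hyperplane $\lambda\cdot t=\text{const}$ with $\lambda\in\Z^a\setminus\{0\}$.
Points are special. Let $S_k$ be the set of common zeros of the polynomials
$\Delta(t+u)$, $u\in B(kn)$. We first show that all components of $S_a$ are
special.

Suppose not. For $0\le k\le a$, let $b_k$ be the largest dimension of a
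non-special component of~$S_k$. Then $a>b_0\ge\dots\ge b_a\ge1$, so that
$b_k=b_{k+1}=b$ for some~$k$. Let $Y$ be a non-special component of $S_{k+1}$
of dimension~$b$. Its translates $Y+u$, $u\in B(n)$, lie in $S_k$ and are
non-special. Hence they are components of~$S_k$.

The variety $Y$ is invariant under the complex span of its stabilizer
in~$\Z^a$. If this stabilizer had rank at least $b$, then $Y$ would be a
translate of a proper rational subspace, hence special. So the rank is at most
$b-1$, and there are at least $n^{a-b+1}$ distinct translates. This gives
$n^{a-b+1}\le(Dn)^{a-b}$, contrary to $n>D^a$.

Now homogenize the polynomials $\Delta(t+u)$, $u\in B(an)$, to degree $d=Dn$,
and apply the theorem quoted above. Let $l\in B(n-1)$. Each $Y_i$ that contains
$l$ lies in a hyperplane $\lambda^{(i)}\cdot(t-l)=0$ with
$\lambda^{(i)}\in\Z^a\setminus\{0\}$. Therefore
\[
\prod_{i:\,l\in Y_i}\bigl(\lambda^{(i)}\cdot(t-l)\bigr)^{ar_i}
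\]
belongs to the stalk of $\mathcal J$ at~$l$. Substituting $t=l+\theta(z)$, we
obtain $g\le a\varrho\sum_{i:\,l\in Y_i}r_i$.

An irreducible variety $Y$ contains at most $n^{\dim Y}\deg Y$ points of
$B(n-1)$. Indeed, cut it by the $n$ hyperplanes that fix a non-constant
coordinate, and use B\'ezout's theorem and induction. Summing over $l$ and
applying~\eqref{EL}, we get $gn^a\le a\varrho(Dn)^a$.
\end{proof}

Let $K\subset\C$ be a number field containing~$K_0$. Since
\begin{equation}\label{diff}
f(y)-f(y+1)=\frac12\Bigl(\frac1{y-A}+\frac1{y+A+1}\Bigr),
\end{equation}
the formulas
\[
\sigma_ut=t+u,\qquad
\sigma_uX_{j,p}=X_{j,p}+f^{(p)}(\lambda_j\cdot t)-f^{(p)}(\lambda_j\cdot(t+u))
\]
define an action of $\Z^a$ on the $K$-algebra $K(t)[X]$.

\begin{lemma}
The only invariants of this action are the elements of~$K$.
\end{lemma}

\begin{proof}
An invariant element of $K(t)$ is constant. The derivatives
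$\partial/\partial X_{j,p}$ commute with the action. So if there is an
invariant of positive degree in~$X$, then there is one of degree one, say
$c(t)+\sum c_{j,p}X_{j,p}$. Its coefficients $c_{j,p}$ are invariant, hence
constant. The meromorphic function
\[
\Phi(t)=c(t)-\sum_{j,p}c_{j,p}f^{(p)}(\lambda_j\cdot t)
\]
is then $\Z^a$-periodic.

Among the indices that occur in this sum, choose $j$ with $\lambda_j$ of
greatest length. Any other $\lambda_i$ that occurs and is parallel to
$\lambda_j$ equals $\epsilon_i\lambda_j$, with $\epsilon_i\in\Q$ and
$0<|\epsilon_i|<1$. Let $N$ be a common denominator of the~$\epsilon_i$. If
$\nu\equiv1\pmod N$, then no $\epsilon_i\nu$ is an integer. If moreover $|\nu|$
is large, then only the terms with index $j$ have a pole along the hyperplane
$\lambda_j\cdot t=\nu$.

The residue of $f$ at $\nu$ is $-\frac12\sgn\nu$. So the leading polar
coefficient of $\Phi$ along this hyperplane is $\sgn\nu$ times a nonzero
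constant independent of~$\nu$. But translation by a large multiple of
$-N\lambda_j$ takes such a hyperplane with $\nu>0$ to one with $\nu<0$. This
contradicts periodicity.
\end{proof}

From now on, $\cY\subset K[z]$ is a finite-dimensional $K$-space, and $\cX$ is
a finite set of monomials in $X$ of weight at most~$E$. We assume that $\cX$
contains all divisors of its elements and that
\[
\dim\cY\cdot|\cX|\le\mu .
\]
Write $\cY\cX$ for the $K$-span of the products of elements of $\cY$
and~$\cX$. Put
\[
g=c_0(\mu E)^a,\qquad c_0=a\varrho(c_2+1)^a+1.
\]
Call $s\ge g$ \emph{admissible} if no nonzero element of $\cY$ has its order
in $[s-g,s)$. These orders take at most $\mu$ values, so one of the numbers
\begin{equation}\label{adm}
g,\ 2g,\ \dots,\ (\mu+1)g
\end{equation}
is admissible.

\begin{lemma}
Let $s$ be admissible, and let $U_1,\dots,U_u\in\cY\cX$ be linearly
independent over $K$ modulo~$z^s$. For large $n$, the $u(En)^a$ vectors
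$x(U_i,k)$ are linearly independent over~$K$.
\end{lemma}

\begin{proof}
Let $\overline\cY$ be the image of $\cY$ modulo~$z^s$. Let $\mathcal M$ be the
$K(t)$-subspace of $\overline\cY\otimes_KK(t)[X]$ spanned by
$\overline\cY\otimes\cX$. It has dimension at most $\mu$. It is stable under
the $\sigma_v$, $v\in\Z^a$, which act trivially on~$\overline\cY$. A linear
relation among the vectors gives a nonzero $F\in\mathcal M$, polynomial in $t$
of degree at most $c_2En$, such that
\[
F[l]\equiv0\pmod{z^s}\qquad\text{for all }l\in B(R).
\]

Consider the $K(t)$-span of the $\sigma_vF$, where $v$ has non-negative
coordinates with sum at most~$i$. These spans increase with $i$, so two
consecutive ones coincide for some $i<\mu$. We obtain a nonzero subspace
$\mathcal N$ that is stable under the generators of the action and is spanned
by elements $\sigma_vF$ with $v\in B(\mu)$.

We claim that $\mathcal N$ contains a nonzero element $y$ of~$\overline\cY$.
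Take a basis of $\mathcal M$ consisting of products $y_i\otimes M$, and order it
compatibly with the degree of the monomial~$M$. The action is unitriangular in
this basis. Choose a nonzero $G\in\mathcal N$ whose leading basis element is as
small as possible and has coefficient~$1$. For each generator $\sigma$, the
element $\sigma G-G$ of $\mathcal N$ involves only smaller basis elements, so it
vanishes. By Lemma~4, all components of $G$ with respect to the $y_i$ lie
in~$K$. This proves the claim.

By~\eqref{diff}, the elements $\sigma_vF$, $v\in B(\mu)$, have a common
denominator $\Gamma(t)$ whose degree is bounded independently of~$n$. It is a
product of factors $\lambda_j\cdot t-i$ with
$\bigl||i|-A\bigr|\le\Lambda\mu+1$. For large $n$ it does not vanish on $B(R)$,
and $\Gamma\sigma_vF$ has degree at most $(c_2+1)En$ in~$t$. By Cramer's rule,
\[
\Delta(t)\,y=\sum_{v\in B(\mu)}Q_v(t)\,\Gamma(t)\,\sigma_vF,
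\]
where $Q_v,\Delta\in K[t]$, $\Delta\ne0$ and $\deg\Delta\le(c_2+1)\mu En$.

For $n\ge\mu$ and $l\in B((a+1)n)$, formula~\eqref{subst} gives
\[
(\Gamma\sigma_vF)[l]=\Gamma(l+\theta(z))\,F[l+v]\equiv0\pmod{z^s}.
\]
Hence $\Delta(l+\theta(z))y(z)\equiv0\pmod{z^s}$. Since $s$ is admissible,
$\ord_zy<s-g$, and so $\ord_z\Delta(l+\theta(z))\ge g$. This contradicts
Lemma~3 and the choice of~$g$.
\end{proof}

\section{Estimates for determinants}

We keep the notation of Section~4 and write $\varkappa=[K:\Q]$.

\begin{lemma}
There is a number $C_1$, depending only on $\varkappa,\mu,E,s$ and
the~$\varphi_j$, with the following property. Let $s$ be admissible. Let
$U_1,\dots,U_u$ be linearly independent reductions modulo $z^s$ of elements of
$\cY\cX$, with coefficients in $\cO_K$ and height at most $H$, where $H\ge2$.
Let $\cW$ be a subspace of dimension $v\ge1$ of their complex span, and let
$\cB\subset\C^s$ be a subspace of dimension~$b$. Suppose that, for all
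$W=\sum\xi_iU_i\in\cW$ with $\sum|\xi_i|^2=1$ and all~$\beta$,
\begin{equation}\label{near}
\operatorname{dist}\bigl((\partial^\beta W)(\bZ)\bmod z^s,\ \cB\bigr)\le H^{-C_1}.
\end{equation}
Then
\begin{equation}\label{rank}
v<b\Bigl(c_1\varkappa\,\frac uv\,\log s\Bigr)^a.
\end{equation}
\end{lemma}

\begin{proof}
Take $n=\max\{n_0,\lceil\log_2H\rceil\}$ and
\[
L=\lfloor c_6\varkappa E(u/v)\log s\rfloor+1,
\]
where $c_6\ge2$ will be fixed below. We have $u\le\mu$ and
$n\le2n_0\log_2H$. So $C_1$ can be chosen with the stated dependence in such a
way that $H^{-C_1}\le2^{-Ln}$. We shall prove that $2bL^a>vE^a$. This
gives~\eqref{rank} with $c_1=4c_6$.

Suppose that $2bL^a\le vE^a$, and put $N=u(En)^a$ and $N'=v(En)^a$. Then the
space $\cE$ of Lemma~2 has dimension at most~$N'/2$. By Lemmas~1 and~5, the $N$
vectors $q\,x(U_i,k)$ have a nonzero minor $\mathfrak d\in\cO_K$ of order~$N$.
Put $\Theta=s^{c_5En}$. For suitable $c_5$ and $n_0$, we have
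$q\exp(c_4En)\le\Theta$, and these vectors and their conjugates have norm at
most $\Theta/\sqrt u$. By Hadamard's inequality, every conjugate of
$\mathfrak d$ has absolute value at most~$\Theta^N$.

To estimate $|\mathfrak d|$ itself, make a unitary change of the basis
$U_1,\dots,U_u$ so that the first $v$ new elements span~$\cW$. This does not
change $|\mathfrak d|$. The new vectors have norm at most~$\Theta$. By Lemma~2,
$N'$ of them are within distance $\Theta(3/4)^{Ln}$ of~$\cE$. Split each of
these into its orthogonal projection on $\cE$ and a remainder, and expand the
minor by multilinearity. A nonzero term contains at most $N'/2$ projections.
Hence
\[
|\mathfrak d|\le(2\Theta)^N(3/4)^{LnN'/2}.
\]
The norm of $\mathfrak d$ is a nonzero rational integer, so
\[
1\le(2\Theta)^{\varkappa N}(3/4)^{LnN'/2}.
\]
Since $N/N'=u/v$, this gives $L\le14c_5\varkappa E(u/v)\log s$. With
$c_6=14c_5$ we have a contradiction.
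\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~2]
Let $\nu$ be the number of monomials in $X$ of weight at most~$\delta$, and let
$y_1,\dots,y_\nu\in\cO_K[z]$ be their coefficients in~$P$. In this proof we use
only the $m\delta$ variables $X_{j,p}$ with $p<\delta$.

Let $J\ge2$ be an integer. Take for $\cY$ the span of the monomials of degree
at most $J$ in the~$y_i$, and for $\cX$ the set of monomials of weight at most
$E=\delta J$. We may take $\mu=(\delta J+1)^{\nu+m\delta}$. Choose an admissible
$s$ from~\eqref{adm}. Then $\mu\le s\le J^{c'}$, where $c'$ depends only on
$\delta$ and the~$\varphi_j$. Now fix $J=(c''\varkappa)^{a+1}$, with an integer
$c''$ independent of $\varkappa$ and so large that
\begin{equation}\label{J}
\frac{c'\log J}J\,(c_1\varkappa c'\log J)^a<1.
\end{equation}
In particular, $s\le(2\varkappa)^c$ for a suitable~$c$. In the rest of the
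proof, $O(1)$ depends only on $\delta$, $\varkappa$ and the~$\varphi_j$.

For $0\le k\le J$, let $\cU_k$ be the complex span modulo $z^s$ of the products
$y^\alpha M$, where $|\alpha|\le k$ and the monomial $M$ has weight at most
$\delta k$. This space is stable under all~$\partial^\beta$, and
$P\,\cU_{k-1}\subset\cU_k$. We have $\dim\cU_0=1$ and $\dim\cU_J\le\mu$. Hence
there is $k\ge1$ such that, with $u=\dim\cU_k$,
\[
\dim\cU_{k-1}\ge\mu^{-1/J}u\ge\Bigl(1-\frac{\log\mu}J\Bigr)u.
\]
Choose a basis $U_1,\dots,U_u$ of $\cU_k$ from among the reduced products
$y^\alpha M$. Its elements have height at most $H_1=(sH)^J$.

Since $P(0,X)\ne0$, multiplication by $P$ is injective modulo~$z^s$. On
polynomials of weight at most~$E$, its matrix has bounded size and entries
in~$\cO_K$ of height at most~$H$. A nonzero maximal minor is an algebraic
integer, so it has absolute value at least $H^{-O(1)}$. Cramer's rule then
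gives
\begin{equation}\label{inv}
\|U\|\le H^{O(1)}\|PU\|\qquad\text{for }U\in\cU_{k-1},
\end{equation}
where the norms are those of the coefficient vectors modulo~$z^s$.

Let $\mathcal V$ be the orthogonal complement of $P\,\cU_{k-1}$ in $\cU_k$, and
put
\[
\cB=\{V(\bZ)\bmod z^s:V\in\mathcal V\},\qquad\text{so that}\quad
b=\dim\cB\le\frac{u\log\mu}J.
\]
Let $W=\sum\xi_iU_i$ with $\sum|\xi_i|^2=1$. Write $\partial^\beta W=V+PU$, with
$V\in\mathcal V$ and $U\in\cU_{k-1}$. Then
$\|PU\|\le\|\partial^\beta W\|\le H^{O(1)}$. By~\eqref{inv}, the distance from
$(\partial^\beta W)(\bZ)\bmod z^s$ to $\cB$ is at most
\[
\|P(\bZ)U(\bZ)\bmod z^s\|\le H^{O(1)}\max_{i<s}|u_i|.
\]
If the last maximum were less than $H^{-C}$ with $C$ sufficiently large, then
\eqref{near} would hold for $\cW=\cU_k$ and the height~$H_1$. Lemma~6, with
$v=u$, would give $1<J^{-1}(\log\mu)(c_1\varkappa\log s)^a$, contrary
to~\eqref{J}.
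\end{proof}

Extend $d/dz$ to a derivation $\mathcal D$ of $K_0((z))(X)$ by
\[
\mathcal DX_{j,p}=\varphi_j'(z)X_{j,p+1}.
\]
Then $(\mathcal DP)(\bZ)$ is the derivative of $P(\bZ)$ for every
polynomial~$P$.

\begin{proof}[Proof of Theorem~1]
Suppose first that $P(\bZ)=0$ for a nonzero $P\in K_0((z))[X]$. After
multiplying by a power of~$z$, we may assume that $P\in K_0[[z]][X]$ and
$P(0,X)\ne0$. Truncating the coefficients of $P$ at a sufficiently high order
and clearing denominators, we contradict Theorem~2. Thus the map
$P\mapsto P(\bZ)$ is injective on $K_0((z))[X]$.

A nontrivial relation over the field in Theorem~1 can be written as
$\sum_i\xi_iP_i(\bZ)=0$, where the $\xi_i\in\C$ are not all zero and the
$P_i\in K_0((z))[X]$ are linearly independent over~$K_0$. The Wronskian of the
series $P_i(\bZ)$ vanishes. By injectivity, so does the Wronskian of the $P_i$
with respect to~$\mathcal D$. Hence the $P_i$ are linearly dependent over the
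constants of~$\mathcal D$. These constants form the field~$K_0$: if a rational
function depends on $X_{j,p}$ with $p$ maximal, then its derivative depends on
$X_{j,p+1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Let $\delta$ be the weight of~$P$. It suffices to show that, for every large
integer~$r$, the first $S=r^{6a+6}$ coefficients of $P(\bZ)$ span a space of
dimension $d>r^{1/(2a+1)}$. Suppose the contrary, and write
\[
P(\bZ)\equiv\sum_{\nu=1}^d\xi_\nu y_\nu(z)\pmod{z^S},
\qquad \xi_\nu\in\C,\quad y_\nu\in\Q[z].
\]

The linear forms $P_i=\mathcal D^iP$, $0\le i<r$, have weight at most
$\delta+r$. Their degree in $z$ is at most $cr$, for an integer $c$ independent
of~$r$. They are linearly independent over $\C(z)$. Indeed, if $X_{j,p}$ occurs
in $P$ with $p$ maximal, then $X_{j,p+i}$ occurs in $P_i$ and in none of the
preceding forms.

Take $K=K_0$. Let $\cY$ be spanned by the products of two polynomials from the
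list consisting of the $z^k$, $0\le k\le cr$, and the $y_\nu^{(i)}$,
$0\le i<r$. Let $\cX$ consist of the monomials of degree at most two in the
$X_{j,p}$ with $p<\delta+r$. For large $r$ we may take $E=2(\delta+r)$ and
$\mu=r^5$. An admissible $s$ from~\eqref{adm} then satisfies
$2cr<s\le S-r$.

Let $U_1,\dots,U_u$ be a basis, with integral coefficients, of the span modulo
$z^s$ of the products of two elements from the list consisting of the $P_i$ and
the~$y_\nu^{(i)}$. Then $u\le(d+1)^2r^2$. Put
\[
L_i=P_i-\sum_{\nu=1}^d\xi_\nu y_\nu^{(i)},
\]
and let $\cW$ be spanned by the products $L_iL_{i'}$, $0\le i\le i'<r$,
modulo~$z^s$. Their quadratic parts $P_iP_{i'}$ are linearly independent and
have degree less than $s$ in~$z$. So $v=\dim\cW=r(r+1)/2$.

We have $L_i(\bZ)\equiv0\pmod{z^s}$. Therefore, for $W\in\cW$, the series
$(\partial^\beta W)(\bZ)$ vanishes modulo $z^s$ unless $|\beta|=2$, and for
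$|\beta|=2$ it is a polynomial of degree at most~$2cr$. Thus~\eqref{near} holds
with distance zero for a space $\cB$ of dimension $2cr+1$. Lemma~6 gives
\[
r\ll\bigl((d+1)^2\log r\bigr)^a\ll r^{2a/(2a+1)}(\log r)^a,
\]
which is false for large~$r$.
\end{proof}

\begin{proof}[Proof of Theorem~4]
Denote the numbers in the theorem by $u(k)$, and let $N$ be a common multiple
of the~$a_i$. We have
\[
\frac{x^{1-b_i}}{a_i}\sum_{\eta^{a_i}=1}\eta^{1-b_i}Z(\eta x)
=\sum_{\substack{k\in\Z\\ a_ik+b_i\ge3}}\zeta(a_ik+b_i)x^{a_ik}.
\]
For each term $p(k)\alpha^k$ of $e_i(k)$, substitute
$x=\alpha^{1/a_i}z^{N/a_i}$ and apply the operator $p(N^{-1}z\,d/dz)$. Add the
results and multiply by a sufficiently high power~$z^M$. We obtain an identity
\begin{equation}\label{gen}
P(\bZ)=z^M\sum_{k\ge1}u(k)z^{Nk}+(\text{a polynomial of degree at most }M).
\end{equation}
Here $P$ is a linear form with coefficients in $K_0[z]$, for a suitable number
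field~$K_0$. The $\varphi_j$ are the distinct monomials
$\eta\alpha^{1/a_i}z^{N/a_i}$ taken up to sign, which is possible because $Z$
is even.

Identity~\eqref{gen} remains true, with the same~$P$, when the odd zeta values
are replaced by independent indeterminates. For large $k$ the indices
$a_ik+b_i$ are distinct, and $e_1(k)\ne0$ for infinitely many~$k$. So the
right-hand side is then nonzero, and hence $P\ne0$. Theorem~3 applies
to~\eqref{gen} and completes the proof.
\end{proof}

\end{document}
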